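\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\rej}{\operatorname{rej}}

\begin{document}
\title{A Deferred-Acceptance Approach\\ to List Coloring of Two Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study partitions of the ground set of two matroids into common independent sets, where each element must take its color from a prescribed list. We prove that lists of size $k$ suffice for any two gammoids, each of which can be partitioned into $k$ independent sets. This extends Galvin's theorem and replaces the previous bound $2k-2$ by the optimal one. For a gammoid and a matroid without $(k+1)$-spanned elements, we show that lists of size $k$ suffice if the latter has rank $r$ and at least $kr-2$ elements, and that lists of size $2k-2$ suffice with no condition on the size when $k\geq 2$. Takazawa and Yokoi had treated identical lists, with a laminar matroid in place of the gammoid and with exactly $kr$ elements or $k=2$. Our method yields list versions of all five of their partition theorems.
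\end{abstract}

\section{Introduction}

Many questions on common independent sets of two matroids originate in the edge coloring of bipartite graphs. Two theorems are fundamental there. Throughout, graphs may have parallel edges and partitions may have empty members.

\begin{theorem}[K\H{o}nig \cite{Konig}]\label{thm:Konig}
The edges of a bipartite graph of maximum degree at most $k$ can be partitioned into $k$ matchings.
\end{theorem}

\begin{theorem}[Galvin \cite{Galvin}]\label{thm:Galvin}
If each edge of a bipartite graph of maximum degree at most $k$ has a list of $k$ colors, then the edges can be colored from their lists so that every color class is a matching.
\end{theorem}

Since bipartite matchings are the common independent sets of two partition matroids, both statements make sense for any matroids $M_1$ and $M_2$ on a ground set $E$. Given a finite list $L(e)$ of colors for each $e\in E$, an \emph{$L$-coloring} of $(M_1,M_2)$ assigns to each $e$ a color in $L(e)$ so that every color class is independent in both matroids.

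\begin{problem}\label{prob:main}
Suppose that $E$ is a union of $k$ independent sets in each of $M_1$ and $M_2$, and that $|L(e)|\geq k$ for all $e\in E$. Find an $L$-coloring of $(M_1,M_2)$.
\end{problem}

When all lists equal $\{1,\dots,k\}$, the problem asks for a partition into $k$ common independent sets. Such a partition need not exist \cite[Section 42.6c]{Schrijver}. It does exist for two strongly base orderable matroids, as shown by Davies and McDiarmid \cite{DM}, and more generally for the strongly base reorderable matroids of B\'erczi and Schwarcz \cite{BS}. Kotlar and Ziv \cite{KZ} conjectured that it also exists if neither matroid has a \emph{$(k+1)$-spanned} element (see Section~\ref{sec:matroid}). They proved this for $k=2$, and when both matroids have rank $|E|/k$. Using generalized polymatroids, Takazawa and Yokoi \cite{TY} gave a common proof of these two cases and of the case of two laminar matroids. They further showed that a laminar matroid can be paired with a matroid from either of the two classes of Kotlar and Ziv. The resulting partitions can be made nearly uniform \cite{FTY}.

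Less is known for arbitrary lists. Seymour \cite{Seymour} settled the case of one matroid, and Laso\'n \cite{Lason} extended it to lists of unequal sizes. Problem~\ref{prob:main} is solvable for two transversal matroids and for two matroids of rank two by Kir\'aly and Pap \cite{KP}; see also Guo \cite{Guo} for direct sums of uniform matroids. Berger and Guo \cite{BG} proved that lists of size $2k$ are always enough. Recently, Garami \cite{Garami} showed that lists of size two can fail even when a partition into two common independent sets exists. He also solved Problem~\ref{prob:main} for strongly base orderable matroids with $k=2$, and asked about larger $k$.

A basic class of strongly base orderable matroids is that of \emph{gammoids}, which includes all laminar matroids, transversal matroids, and matroids of rank two. For two gammoids and $k\geq2$, B\'erczi, Schwarcz, and Yamaguchi \cite{BSY} proved that lists of size $2k-2$ suffice. They reduce each gammoid to a partition matroid and apply Theorem~\ref{thm:Galvin}, and they show that such a reduction cannot give a better bound.

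In this paper, we solve Problem~\ref{prob:main} for any two gammoids and every $k$ (Theorem~\ref{thm:gammoid}). Our proof replaces the fixed partition matroid by a deferred-acceptance process, which reroutes the paths of the gammoid for each color. We next obtain list versions of the two theorems of Kotlar and Ziv (Theorem~\ref{thm:twoKZ}). We then strengthen the mixed theorems of Takazawa and Yokoi in three respects (Theorem~\ref{thm:mixed}): the lists are arbitrary, the laminar matroid may be any gammoid, and the condition $|E|=kr$ on the other matroid, of rank $r$, is relaxed to $|E|\geq kr-2$. The last change is new even for identical lists. Indeed, we show that for $k\geq 3$ the equality $|E|=kr$ allows only direct sums of uniform matroids, whereas the inequality allows matroids that are not strongly base reorderable. Section~\ref{sec:example} gives a small example on which the approach fails. Garami's question beyond gammoids and the full conjecture of Kotlar and Ziv remain open.

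\section{Preliminaries}

This section collects the facts that we need about matroids, gammoids, and rejection rules. For standard terminology, see \cite{Schrijver}.

\subsection{Matroid}\label{sec:matroid}

All matroids are finite and loopless. We write $X+e$ for $X\cup\{e\}$, $X-e$ for $X\setminus\{e\}$, and $\chi_X$ for the characteristic vector of $X$. Let $M=(E,\I)$ be a matroid with rank function $r$. Its restriction to $S\subseteq E$ is $M|S$, and $\I^k$ is the family of sets that can be partitioned into $k$ independent sets. A \emph{coloring} of $M$ is a function $f\colon E\to\Z_{>0}$ with $f^{-1}(j)\in\I$ for every $j$.

A set $X$ \emph{spans} $e$ if $r(X+e)=r(X)$. The element $e$ is \emph{$k$-spanned} if there are $k$ pairwise disjoint sets spanning it, one of which may be $\{e\}$.

\begin{lemma}[Kotlar and Ziv \cite{KZ}]\label{lem:greedy}
If $M$ has no $(k+1)$-spanned element, then any $k$ disjoint independent sets can be enlarged to a partition of $E$ into $k$ independent sets. In particular, $E\in\I^k$.
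\end{lemma}
\begin{proof}
An uncovered element is not spanned by all $k$ sets, so it can be added to one of them.
\end{proof}

For such a matroid, we call the nonnegative integer $k\cdot r(E)-|E|$ its \emph{deficiency}. We also use the following two theorems.

\begin{theorem}[Kotlar and Ziv \cite{KZ}; see also \cite{TY}]\label{thm:KZ}
If neither of two matroids on $E$ has a $3$-spanned element, then $E$ has a partition into two common independent sets.
\end{theorem}

\begin{theorem}[Edmonds \cite{Edmonds}]\label{thm:Edmonds}
For two matroids on $E$ with rank functions $r_1,r_2$, the convex hull of the characteristic vectors of the common independent sets consists of the vectors $x\geq0$ with $\sum_{e\in U}x(e)\leq\min\{r_1(U),r_2(U)\}$ for all $U\subseteq E$. In particular, it contains $\frac1k\chi_E$ if $E$ is a union of $k$ independent sets in each matroid.
\end{theorem}

\subsection{Gammoid}\label{sec:gammoid}

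Take a digraph with vertex set $V$ and two subsets $E,T\subseteq V$. The sets $X\subseteq E$ from which there are $|X|$ vertex-disjoint directed paths to $T$ form the independent sets of a matroid on $E$, called a \emph{gammoid}. Every restriction of a gammoid is again a gammoid. We work with the following bipartite description.

\begin{lemma}[Ingleton and Piff \cite{IP}]\label{lem:IP}
For a gammoid $M=(E,\I)$, there is a bipartite graph with sides $E\cup H$ and $R$, where $H\cap E=\emptyset$, such that a set $X\subseteq E$ is independent if and only if some matching covers $X\cup H$.
\end{lemma}
\begin{proof}
Let $R$ be a copy of $V$ and let $H=\{h_v\mid v\in V\setminus T\}$. Join each $e\in E$ to its copy in $R$, and join $h_v$ to $v$ and to all out-neighbors of $v$.

Given disjoint paths from $X$ to $T$, end each of them at its first vertex in $T$. Match each $e\in X$ to its copy. Match $h_v$ to the successor of $v$ if $v$ lies on a path, and to $v$ otherwise. Conversely, given a matching covering $X\cup H$, start at each $e\in X$ and move from the current vertex $v$ to the mate of $h_v$ as long as $v\notin T$. Each vertex of $R$ has at most one mate, so these walks neither repeat a vertex nor meet. Hence they are disjoint paths ending in $T$.
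\end{proof}

Let $\{X_1,\dots,X_k\}$ be a partition of $E$ into independent sets. For each $j$, choose a matching $N_j$ whose set of ends in $E\cup H$ is exactly $X_j\cup H$. The \emph{union graph} of the partition consists of the edges of $N_1,\dots,N_k$, taken with multiplicity. In this graph, each $e\in E$ has degree one, each $h\in H$ has degree $k$, and each vertex of $R$ has degree at most $k$. Moreover,
\begin{equation}\label{eq:cert}
\text{if $X\subseteq E$ and some matching covers $X\cup H$, then $X\in\I$.}
\end{equation}

\subsection{Rejection Rule}

A \emph{rejection rule} on $E$ is a map $\rho\colon2^E\to2^E$ such that $\rho(A)\subseteq A$ for all $A$, and $\rho(A)\subseteq\rho(A')$ whenever $A\subseteq A'$. When $A$ is offered, the elements of $\rho(A)$ are rejected and the others are accepted. The next lemma is the fixed-point form of the Gale--Shapley theorem \cite{GS}.

\begin{lemma}[see Fleiner \cite{Fleiner}]\label{lem:fixed}
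For rejection rules $\rho_1,\rho_2$ on $E$ and a set $S\subseteq E$, there are $A_1,A_2,Z\subseteq S$ such that
\[
Z=A_1\setminus\rho_1(A_1)=A_2\setminus\rho_2(A_2),\qquad S\setminus Z=\rho_1(A_1)\cup\rho_2(A_2).
\]
\end{lemma}
\begin{proof}
The map $A\mapsto S\setminus\rho_2(S\setminus\rho_1(A))$ preserves inclusion, so iterating it from $\emptyset$ reaches a fixed point $A_1$. Put $A_2=S\setminus\rho_1(A_1)$. Then $A_1=S\setminus\rho_2(A_2)$, and $Z=A_1\cap A_2$ satisfies all three equalities.
\end{proof}

\section{Deferred-Acceptance Approach}

Section~\ref{sec:general} reduces list coloring to the construction of suitable labels in each matroid separately. We construct such labels for gammoids in Section~\ref{sec:two} and for matroids without $(k+1)$-spanned elements in Section~\ref{sec:KZ}. Section~\ref{sec:mixed} combines the two classes, and Section~\ref{sec:time} discusses running time.

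\subsection{General Method}\label{sec:general}

We assign the colors one at a time. Each matroid labels the elements, and a label $f(e)$ promises that this matroid will reject $e$ at most $f(e)-1$ times.

\begin{definition}\label{def:adm}
Let $M=(E,\I)$ be a matroid. A function $f\colon E\to\Z$ is \emph{$0$-admissible} for $M$ if all its values are positive. For $t\geq1$, it is \emph{$t$-admissible} for $M$ if there is a rejection rule $\rho$ on $E$ such that, for every $A\subseteq E$ and $Z=A\setminus\rho(A)$,
\begin{itemize}
\item[(A1)] $Z\in\I$, and
\item[(A2)] the restriction of $f-\chi_{\rho(A)}$ to $E\setminus Z$ is $(t-1)$-admissible for $M|(E\setminus Z)$.
\end{itemize}
It is \emph{admissible} if it is $t$-admissible for every $t\geq0$.
\end{definition}

Taking $A=\emptyset$ shows that a $t$-admissible function is $(t-1)$-admissible, and hence positive.

\begin{proposition}\label{prop:method}
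Let $M_1,M_2$ be matroids on $E$, and let $f_i$ be $t$-admissible for $M_i$ for $i=1,2$. If the lists contain at most $t$ colors in total and
\begin{equation}\label{eq:list}
|L(e)|\geq f_1(e)+f_2(e)-1\qquad(e\in E),
\end{equation}
then $(M_1,M_2)$ has an $L$-coloring.
\end{proposition}
\begin{proof}
We use induction on $t$. If no color occurs, in particular if $t=0$, then \eqref{eq:list} and positivity give $E=\emptyset$. Otherwise, take a color $c$ that occurs and put $S=\{e\in E\mid c\in L(e)\}$. Apply Lemma~\ref{lem:fixed} to $S$ and the rules $\rho_1,\rho_2$ provided by Definition~\ref{def:adm}. By (A1), the resulting set $Z$ is independent in both matroids. Give it color $c$.

On $E\setminus Z$, remove $c$ from the lists and replace $f_i$ by $f_i-\chi_{\rho_i(A_i)}$. The new functions are $(t-1)$-admissible by (A2). A list loses a color only if its element lies in $S\setminus Z=\rho_1(A_1)\cup\rho_2(A_2)$, and then the right-hand side of \eqref{eq:list} decreases as well. Thus the induction hypothesis colors $E\setminus Z$ without using $c$.
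\end{proof}

\begin{remark}
Taking one stable solution for each color is Galvin's idea \cite{Galvin}. It was used for supermodular coloring by Iwata and Yokoi \cite{IY} and by Yokoi \cite{Yokoi}, who works with bounds of the form \eqref{eq:list}, and for direct sums of uniform matroids by Guo \cite{Guo}. The main new ingredient here is that every coloring of a gammoid is admissible.
\end{remark}

\subsection{Intersection of Two Gammoids}\label{sec:two}

Our main theorem is the following.

\begin{theorem}\label{thm:gammoid}
Let $M_1=(E,\I_1)$ and $M_2=(E,\I_2)$ be gammoids. Then $(M_1,M_2)$ has an $L$-coloring under either of the following conditions.
\begin{itemize}
\item[\rm(i)] There are colorings $f_1$ of $M_1$ and $f_2$ of $M_2$ with $|L(e)|\geq f_1(e)+f_2(e)-1$ for all $e\in E$.
\item[\rm(ii)] $E\in\I_1^k\cap\I_2^k$ and $|L(e)|\geq k$ for all $e\in E$.
\end{itemize}
\end{theorem}

Part (ii) is best possible for every pair of gammoids, since identical lists of size $k$ require $E\in\I_1^k\cap\I_2^k$.

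The difficulty in using Lemma~\ref{lem:IP} is that each vertex of $H$ must be matched for \emph{every} color, and the total number of colors can be much larger than $k$. We therefore give each such vertex a separate edge for every round, and arrange that one of its remaining edges is always immune to rejection.

\begin{definition}
Let $M=(E,\I)$ be a matroid, $f\colon E\to\Z$, and $t\geq0$. Consider a bipartite graph with sides $E\cup H$ and $R$, together with a linear order on the edges at each vertex of $R$. The \emph{height} of an edge is its position in the order at its end in $R$, the first position being $1$. We call this structure a \emph{$t$-model} of $(M,f)$ if
\begin{itemize}
\item[(M1)] the graph satisfies \eqref{eq:cert};
\item[(M2)] each $e\in E$ is incident to exactly one edge $a_e$, whose height is at most $f(e)$; and
\item[(M3)] each $h\in H$ is incident to exactly $t$ edges $a_{h,1},\dots,a_{h,t}$, where $a_{h,s}$ has height at most $s$.
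\end{itemize}
\end{definition}

\begin{lemma}\label{lem:exist}
If $f$ is a coloring of a gammoid $M$, then $(M,f)$ has a $t$-model for every $t\geq0$.
\end{lemma}
\begin{proof}
Take an integer $K$ that is at least $t$ and at least every value of $f$. Form the union graph of the partition $\{f^{-1}(1),\dots,f^{-1}(K)\}$, with matchings $N_1,\dots,N_K$. Note that $N_j$ covers $H$ even when $f^{-1}(j)$ is empty. At each vertex of $R$, order the edges by increasing index of their matchings. An edge of $N_j$ then has height at most $j$. Let $a_{h,j}$ be the edge of $N_j$ at $h\in H$, and delete the edges $a_{h,j}$ with $j>t$. Deleting edges preserves \eqref{eq:cert} and increases no height, so the result is a $t$-model.
\end{proof}

The next lemma is the key step. In its proof, each vertex of $H$ proposes its edges in \emph{decreasing} order of their indices.

\begin{lemma}\label{lem:model}
If $(M,f)$ has a $t$-model, then $f$ is $t$-admissible for $M$.
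\end{lemma}
\begin{proof}
We use induction on $t$. Heights are positive, so (M2) settles the case $t=0$. Let $t\geq1$.

We first define the rejection rule. For $A\subseteq E$ and an edge set $D$, put
\[
P(A,D)=\{a_e\mid e\in A\}\cup\{a_{h,s}\mid h\in H,\ 1\leq s\leq t,\ \{a_{h,s+1},\dots,a_{h,t}\}\subseteq D\}.
\]
For an edge set $P$, let $\rej(P)$ consist of the edges of $P$ that are preceded, at their end in $R$, by another edge of $P$. Both operations are monotone with respect to inclusion in all their arguments. Hence the sequence
\[
D_0(A)=\emptyset,\qquad D_{i+1}(A)=\rej\bigl(P(A,D_i(A))\bigr)
\]
increases to a set $D(A)$ with $D(A)=\rej(P(A,D(A)))$. By induction on $i$, $A\subseteq A'$ implies $D_i(A)\subseteq D_i(A')$. Also, $a_e\in D(A)$ implies $e\in A$. Therefore
\[
\rho(A)=\{e\in E\mid a_e\in D(A)\}
\]
is a rejection rule.

Fix $A\subseteq E$, and write $D=D(A)$, $P=P(A,D)$, $N=P\setminus D$, and $Z=A\setminus\rho(A)$. We show (A1). At each vertex of $R$ met by $P$, the set $N$ contains exactly the first edge of $P$. The vertices of $E$ met by $N$ are those of $Z$. Now consider $h\in H$. The edge $a_{h,1}$ has height one, so it is not in $D$. Let $s(h)$ be the largest index $s$ with $a_{h,s}\notin D$. The edges of $P$ at $h$ are the edges $a_{h,s}$ with $s\geq s(h)$, and all of them except $a_{h,s(h)}$ belong to $D$. Thus $N$ is a matching covering $Z\cup H$, and $Z\in\I$ by (M1).

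To show (A2), delete the edges of $N$ and the vertices of $Z$, keeping the orders on the remaining edges. Condition (M1) is inherited, and no height increases. Every edge of $D$ was preceded by an edge of $N$, so its height decreases by one. This gives (M2) for $f-\chi_{\rho(A)}$ on $E\setminus Z$. Number the remaining edges at $h\in H$ by
\[
a'_{h,s}=
\begin{cases}
a_{h,s}&(1\leq s<s(h)),\\
a_{h,s+1}&(s(h)\leq s\leq t-1).
\end{cases}
\]
In the first case the new height is at most $s$. In the second case the edge belongs to $D$, so its new height is at most $(s+1)-1=s$. Hence (M3) holds with $t-1$ in place of $t$. We have obtained a $(t-1)$-model for $M|(E\setminus Z)$ and the new labels, and the induction hypothesis gives (A2).
\end{proof}

In the digraph defining the gammoid, these proposals travel along paths, much as in Fleiner's stable flows \cite{FleinerFlow}.

To derive (ii) from (i), we need one partition into common independent sets. Its existence is a special case of \cite{DM}, and union graphs give a short proof.

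\begin{lemma}[Davies and McDiarmid \cite{DM}]\label{lem:DM}
If $M_1,M_2$ are gammoids with $E\in\I_1^k\cap\I_2^k$, then $E$ has a partition into $k$ common independent sets.
\end{lemma}
\begin{proof}
For $i=1,2$, let $G_i$ be the union graph of a partition of $E$ into $k$ members of $\I_i$, with sides $E\cup H_i$ and $R_i$. Take these graphs to be disjoint except for $E$. In their union, replace the two edges at each $e\in E$ by a single edge between $R_1$ and $R_2$, also named $e$. We obtain a bipartite graph with sides $R_1\cup H_2$ and $R_2\cup H_1$ and maximum degree at most $k$. By Theorem~\ref{thm:Konig}, its edges split into $k$ matchings. Each matching covers $H_1\cup H_2$, because these vertices have degree exactly $k$. By \eqref{eq:cert} for $G_1$ and $G_2$, the elements of $E$ in each matching form a common independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gammoid}]
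By Lemmas~\ref{lem:exist} and \ref{lem:model}, every coloring of a gammoid is admissible. Thus (i) follows from Proposition~\ref{prop:method}. For (ii), take a partition $\{X_1,\dots,X_k\}$ from Lemma~\ref{lem:DM}, and apply (i) with $f_1(e)=j$ and $f_2(e)=k+1-j$ for $e\in X_j$.
\end{proof}

\subsection{Intersection of Two Matroids without $(k+1)$-Spanned Elements}\label{sec:KZ}

We turn to the matroids of Kotlar and Ziv. Part (i) below is a simple consequence of Theorem~\ref{thm:KZ}. Part (ii) is the list version of their two theorems.

\begin{theorem}\label{thm:twoKZ}
Let $k\geq2$, and let $M_1,M_2$ be matroids on $E$ without $(k+1)$-spanned elements.
\begin{itemize}
\item[\rm(i)] If both deficiencies are at most two, then $E$ has a partition into $k$ common independent sets.
\item[\rm(ii)] If both deficiencies are zero, or if $k=2$, then $(M_1,M_2)$ has an $L$-coloring whenever $|L(e)|\geq k$ for all $e\in E$.
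\end{itemize}
\end{theorem}

Here the appropriate rejection rule is the greedy one, which underlies Fleiner's matroid kernels \cite{Fleiner}.

\begin{lemma}\label{lem:order}
Let $M=(E,\I)$ be a matroid, $<$ a linear order on $E$, and $f\colon E\to\Z_{>0}$. Suppose that, for each $e\in E$, the set $E_{<e}=\{x\in E\mid x<e\}$ does not contain $f(e)$ pairwise disjoint sets spanning $e$. Then $f$ is admissible for $M$.
\end{lemma}
\begin{proof}
We prove $t$-admissibility by induction on $t$, the case $t=0$ being clear. Let $\rho(A)$ be the set of elements $e\in A$ spanned by $A\cap E_{<e}$. This is a rejection rule. The set $Z=A\setminus\rho(A)$ is independent, because the last element of any circuit in $A$ is rejected.

Let $e\in\rho(A)$. By induction along the order, $Z\cap E_{<e}$ spans every element of $A\cap E_{<e}$, and hence it spans $e$. It follows that $f(e)\geq2$, and that $E_{<e}\setminus Z$ does not contain $f(e)-1$ disjoint sets spanning $e$. Thus $f-\chi_{\rho(A)}$ satisfies the hypothesis of the lemma on $M|(E\setminus Z)$, which gives (A2).
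\end{proof}

\begin{lemma}\label{lem:label}
Let $M=(E,\I)$ have no $(k+1)$-spanned element, and let $2\leq m\leq k$. Suppose that $\{X_1,\dots,X_k\}$ is a partition of $E$ in which $X_1$ is independent and $X_j$ is a base for every $j>m$. Then the following function is admissible for $M$:
\[
f(e)=
\begin{cases}
1&(e\in X_1),\\
\max\{j,m\}&(e\in X_j,\ j\geq2).
\end{cases}
\]
\end{lemma}
\begin{proof}
Order $E$ by listing $X_1,\dots,X_k$ in turn. An element of $X_1$ is not spanned by its predecessors. Let $e\in X_j$ with $j\geq2$, and put $i=f(e)$. Since $i\geq j$ and $i\geq m$, the $k-i+1$ disjoint sets $\{e\},X_{i+1},\dots,X_k$ avoid $E_{<e}$ and span $e$. As $e$ is not $(k+1)$-spanned, $E_{<e}$ cannot contain $i$ further disjoint sets spanning $e$. Now apply Lemma~\ref{lem:order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoKZ}]
We prove (i) by induction on $k$, starting from Theorem~\ref{thm:KZ}. For $k\geq3$, both ranks equal $\lceil|E|/k\rceil$. By Lemma~\ref{lem:greedy} and Theorem~\ref{thm:Edmonds}, there is a common independent set $X$ with $|X|\geq|E|/k$, which must be a common base. Since $X$ spans every element, the restrictions to $E\setminus X$ have no $k$-spanned element. Their deficiencies with respect to $k-1$ are at most two, so the induction hypothesis applies.

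For (ii), take a partition $\{X_1,\dots,X_k\}$ into common independent sets from (i) or Theorem~\ref{thm:KZ}. If $k\geq3$, all its members are common bases. Apply Lemma~\ref{lem:label} with $m=2$ to $M_1$, and to $M_2$ with the partition reversed. This gives admissible functions with $f_1=j$ and $f_2=k+1-j$ on $X_j$, and Proposition~\ref{prop:method} completes the proof.
\end{proof}

For $k\geq3$, deficiency zero turns out to be very restrictive. This is our reason for allowing positive deficiency.

\begin{proposition}\label{prop:uniform}
Let $k\geq3$. A matroid $M$ without $(k+1)$-spanned elements and of deficiency zero is a direct sum of uniform matroids.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:greedy}, each component has nonnegative deficiency, and hence deficiency zero. So we may assume that $M$ is connected. Every partition $\{B_1,\dots,B_k\}$ of $E$ into independent sets consists of bases. Take any such partition, and write $C(x,B)$ for the unique circuit in $B+x$ when $B$ is a base and $x\notin B$.

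Let $x\in B_i$ and $y\in B_j$ with $i\neq j$, and suppose that $B_j-y+x$ is a base. Then $y$ is spanned by $\{y\}$, by $B_j-y+x$, and by the $k-2$ other members of the partition. Hence $B_i-x$ does not span $y$, and $B_i-x+y$ is also a base. Join all such pairs $x,y$ to obtain a graph $\Gamma$ on $E$. By this symmetry, the neighbors of $x\in B_i$ in $B_l$, $l\neq i$, form the nonempty set
\begin{equation}\label{eq:nbr}
C(x,B_l)-x=\{z\in B_l\mid B_i-x\text{ does not span }z\}.
\end{equation}
Suppose that $x\in B_i$ and $y\in B_j$ are adjacent and $l\neq i,j$. Apply \eqref{eq:nbr} to $y$ in the partition obtained by exchanging $x$ and $y$. The right-hand side is unchanged, so $C(y,B_l)-y=C(x,B_l)-x$. Thus adjacent vertices have the same neighbors in every third base.

Consequently, two vertices $x,x'$ at distance two lie in the same base $B_i$. If they have a common neighbor in $B_j$, then they have the same neighbors in each $B_l$ with $l\neq i,j$. Since $k\geq3$, they have a common neighbor in such a $B_l$, so they also have the same neighbors in $B_j$. Therefore no two vertices are at distance three. Moreover, each component $K$ of $\Gamma$ is spanned by $K\cap B_1$, so the ranks of these components add up to $r(E)$. Since $M$ is connected, $\Gamma$ is connected. It follows that any two vertices in different bases are adjacent.

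Finally, let $C$ be a circuit and $e\in C$. By Lemma~\ref{lem:greedy}, we can choose the partition with $C-e\subseteq B_1$. Then $C=C(e,B_1)=B_1+e$. Every circuit thus has $r(E)+1$ elements, and $M$ is uniform.
\end{proof}

\subsection{Intersection of a Gammoid and a Matroid without $(k+1)$-Spanned Elements}\label{sec:mixed}

Admissibility concerns one matroid at a time, so the two constructions can be combined. The mixed theorems of Takazawa and Yokoi \cite{TY} are the cases of the next theorem in which $M_1$ is laminar, the lists are identical, and $d=0$ or $k=2$.

\begin{theorem}\label{thm:mixed}
Let $k\geq2$, let $M_1=(E,\I_1)$ be a gammoid with $E\in\I_1^k$, and let $M_2=(E,\I_2)$ be a matroid without $(k+1)$-spanned elements and of deficiency $d$. Put $m=\min\{k,\max\{d,2\}\}$. Then $(M_1,M_2)$ has an $L$-coloring whenever
\[
|L(e)|\geq k+m-2\qquad(e\in E).
\]
In particular, lists of size $k$ suffice if $d\leq2$ or $k=2$, and lists of size $2k-2$ always suffice.
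\end{theorem}

We construct the required partition by removing one set at a time. For a gammoid, the family of sets $X\in\I$ with $E\setminus X\in\I^{k-1}$ need not be a generalized matroid \cite[Section 4]{TY}. Working on the edges of a union graph avoids this obstacle.

\begin{lemma}\label{lem:peel}
Let $k\geq2$, let $M_1=(E,\I_1)$ be a gammoid, and let $M_2=(E,\I_2)$ be any matroid. If $E\in\I_1^k\cap\I_2^k$, then there is $X\in\I_1\cap\I_2$ with $|X|\geq|E|/k$ and $E\setminus X\in\I_1^{k-1}$.
\end{lemma}
\begin{proof}
Let $G$ be the union graph of a partition of $E$ into $k$ members of $\I_1$, and let $F$ be its edge set. Define two matroids on $F$. In the first, a set is independent if it has at most one edge at each vertex of $R$. In the second, a set is independent if it has at most one edge at each vertex of $H$ and its ends in $E$ form a member of $\I_2$. The latter is the direct sum of a partition matroid and a copy of $M_2$.

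In each matroid, $F$ is a union of $k$ independent sets. By Theorem~\ref{thm:Edmonds}, $\frac1k\chi_F$ is a convex combination, with positive coefficients, of characteristic vectors of common independent sets. These sets are matchings. Each covers every vertex of degree $k$, since the entries of $\frac1k\chi_F$ at that vertex add up to one. By averaging, one of them, say $N$, covers at least $|E|/k$ vertices of $E$. Let $X$ be the set of these vertices. Then $X\in\I_2$ by definition, and $X\in\I_1$ by \eqref{eq:cert}.

After deleting the edges of $N$, the maximum degree is at most $k-1$, and every vertex of $H$ has degree exactly $k-1$. Theorem~\ref{thm:Konig} splits the remaining edges into $k-1$ matchings, each covering $H$. Hence $E\setminus X\in\I_1^{k-1}$ by \eqref{eq:cert}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Let $r$ be the rank of $M_2$. We construct sets $E=E_k\supseteq\dots\supseteq E_m$ such that $E_j\in\I_1^j$, $|E_j|=jr-d$, and $M_2|E_j$ has no $(j+1)$-spanned element. The last condition gives $E_j\in\I_2^j$ by Lemma~\ref{lem:greedy}.

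Suppose that $E_j$ is given and $j>m$. Then $m<k$, so $d\leq m<j$. Lemma~\ref{lem:peel}, applied to the restrictions to $E_j$, gives a common independent set $X_j\subseteq E_j$ with $E_j\setminus X_j\in\I_1^{j-1}$ and
\[
|X_j|\geq r-d/j>r-1.
\]
Thus $X_j$ is a base of $M_2$. Put $E_{j-1}=E_j\setminus X_j$. It has $(j-1)r-d$ elements, and since $X_j$ spans all of them, $M_2|E_{j-1}$ has no $j$-spanned element.

One more application of Lemma~\ref{lem:peel}, now to $E_m$, gives a partition $\{X_1,\dots,X_m\}$ of $E_m$ with $X_1\in\I_1\cap\I_2$ and $X_2,\dots,X_m\in\I_1$. Define $f_1=k+1-j$ on $X_j$ for $j=1,\dots,k$. This is a coloring of $M_1$, so it is admissible by Lemmas~\ref{lem:exist} and \ref{lem:model}. Let $f_2$ be the admissible function for $M_2$ given by Lemma~\ref{lem:label}. Then $f_1+f_2-1$ equals $k+m-j$ on $X_j$ for $2\leq j\leq m$, and equals $k$ elsewhere. It is therefore at most $k+m-2$, and Proposition~\ref{prop:method} applies.
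\end{proof}

\begin{remark}
For every $k\geq3$, deficiency two allows matroids outside the classes of \cite{BS,DM,TY}. Add $3k-8$ points in general position to the rank-three matroid $M(K_4)$. The resulting simple matroid has $3k-2$ elements, and its only lines with more than two points are the four triangles of $K_4$. Each element $e$ lies on at most two of them. Thus $k$ disjoint subsets of $E-e$ spanning $e$ would need at least $2\cdot2+3(k-2)=3k-2$ elements, so no element is $(k+1)$-spanned. Since the matroid has an $M(K_4)$ minor, it is not strongly base reorderable \cite{BS}.
\end{remark}

\subsection{Time Complexity}\label{sec:time}

The proofs give polynomial-time algorithms when gammoids are given by digraphs and the other matroids by independence oracles. Let $n=|E|$, and let $t$ be the total number of colors in the lists.

The initial partitions and union graphs are found by matroid partition, matroid intersection, bipartite matching, and bipartite edge coloring \cite{Schrijver}. An algorithm for Theorem~\ref{thm:KZ} is given in \cite{TY}. Lemma~\ref{lem:peel} is an instance of weighted matroid intersection: an edge receives weight $n+1$ for each end of degree $k$, and an additional weight $1$ if it has an end in $E$.

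For two gammoids whose digraphs have $p$ vertices in total, the models have $O(tp)$ edges. The set $D(A)$ in Lemma~\ref{lem:model} can be computed in $O(tp)$ time by processing one proposal at a time, since each edge is proposed and rejected at most once. Lemma~\ref{lem:fixed} requires $O(n)$ such evaluations for each color. Hence, once the models are built, an $L$-coloring is found in $O(t^2np)$ time. For the rule in Lemma~\ref{lem:order}, each evaluation takes at most $n$ oracle calls.

\section{Example Incompatible with the Deferred-Acceptance Approach}\label{sec:example}

Every coloring of a gammoid is admissible, whereas Lemma~\ref{lem:label} uses partitions of a special form. Some restriction of this kind is necessary, as the following example shows. It uses the same matroid from which Garami's counterexample \cite{Garami} is built.

\begin{example}\label{ex:K4}
Let $M$ be the graphic matroid of the complete graph on $\{1,2,3,4\}$. No element is $4$-spanned, since three disjoint sets spanning an edge and avoiding it would need six other edges. Let $f$ take the value $1$ on $X_1=\{12,23,34\}$ and the value $2$ on $X_2=\{13,14,24\}$. Both sets are spanning trees, so $f$ is a coloring.
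\end{example}

\begin{proposition}
The coloring $f$ in Example~\ref{ex:K4} is not $2$-admissible.
\end{proposition}
\begin{proof}
Suppose that a rule $\rho$ witnesses $2$-admissibility. Let $A\supseteq X_2$ and $Z=A\setminus\rho(A)$. The new labels are positive, so no element of $X_1$ is rejected and every element of $E\setminus Z$ has new label one. If all of $E\setminus Z$ is offered in the next round, nothing can be rejected, so this set is independent. Hence both $Z$ and $E\setminus Z$ are spanning trees.

For $A=X_2\cup\{12\}$, exactly one edge of $X_2$ is rejected. Rejecting $13$ makes $Z$ a triangle, and rejecting $24$ makes $E\setminus Z$ a triangle. Thus $14$ is rejected. By monotonicity, it is also rejected from $X_2\cup\{12,23\}$, for which the accepted set must then be $\{12,23,13\}$ or $\{12,23,24\}$. The first is a triangle, and so is the complement of the second. This is a contradiction.
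\end{proof}

\end{document}
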